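\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\newtheorem{coralph}[thmalph]{Corollary}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

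\begin{document}

\title[Novikov--Shubin Invariants and Twisting]{Novikov--Shubin Invariants and Twisting\\ by Finite-Dimensional Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer L\"uck's question of when twisting by a finite-dimensional representation $V$ of a group $G$ preserves Novikov--Shubin invariants. For an arbitrary group $G$, the invariants of all finite free $\CC G$-chain complexes are preserved if and only if $V$ is unitarizable. Spectral gaps are preserved if and only if all eigenvalues of all group elements on $V$ have modulus one, and in this case the invariants change at most by the factor $\dim V$. For every other representation, twisting turns some invertible element of the group algebra of $G\times(\ZZ\wr\ZZ)$ into a matrix with Novikov--Shubin invariant zero.
\end{abstract}

\keywords{Novikov--Shubin invariants; twisted $L^2$-invariants; spectral density; unitarizable representations; distal linear groups}
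\subjclass[2020]{46L10; 58J50; 20C07}

\maketitle

\section{Introduction}

The $L^2$-invariants of a space with an action of a discrete group $G$ are read off from the spectra of its cellular differentials. The kernels give the $L^2$-Betti numbers, and the rate at which the remaining spectrum accumulates at zero gives the \textit{Novikov--Shubin invariants}, which are invariants of the equivariant homotopy type (see \cite{GS91} and \cite[Chapter~2]{Lue02}). Their positivity is a standard sufficient condition for $L^2$-torsion to be defined. All these constructions can be repeated after tensoring the chain complex with a finite-dimensional representation $V$ of $G$, which need not be unitary. Already for characters this leads to the $L^2$-Alexander torsion, whose degree is the Thurston norm of a $3$-manifold (see, e.g., \cite{Liu17}).

The general theory of such twists is due to L\"uck \cite{Lue18}, who opens with three questions: how does twisting affect $L^2$-Betti numbers, Novikov--Shubin invariants, and the determinant class condition? For the first, Boschheidgen--Jaikin-Zapirain \cite{BJ22} and Kielak--Sun \cite{KS24} proved that $L^2$-Betti numbers are multiplied by $\dim V$ when $G$ is sofic, resp.\ locally indicable. For the third, L\"uck treated residually finite groups and representations factoring through $\ZZ^d$. The second \cite[Question~0.2]{Lue18} asks under which conditions on $G$ and $V$ the twisted and the untwisted Novikov--Shubin invariants agree. They do for unitary $V$, by Fell's absorption principle, and the circle with a non-unitary character shows that some condition is needed. We are not aware of an earlier result that goes further in general. In this paper we give a necessary and sufficient condition, with no assumption on $G$, and we determine what remains true when it fails.

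\subsection{Invariance under twisting}

Let $G$ be a group and $\sigma\colon G\to\GL(V)$ a complex representation of dimension $d$, $1\leq d<\infty$. By a \textit{complex over $G$} we mean a bounded chain complex $C$ of finitely generated free $\CC G$-modules. Then $C\otimes V$, with the diagonal action, is again a complex over $G$. The Novikov--Shubin invariants
\[ \alpha_n(C)\in[0,\infty]\cup\{\infty^+\} \]
are recalled in Section~\ref{sec:Density}. The value $\infty^+$ means that the $n$-th differential has a spectral gap above zero. We call $V$ \textit{unitarizable} if it carries a $G$-invariant inner product, or equivalently if $\sigma(G)$ is bounded.

\begin{thmalph}[see Theorem~\ref{thm:Classification}]\label{thm:A}
The equality $\alpha_n(C\otimes V)=\alpha_n(C)$ holds for all complexes $C$ over $G$ and all $n$ if and only if $V$ is unitarizable.
\end{thmalph}

If a single matrix $\sigma(g)$ generates an unbounded group, a complex violating the equality can be found over the cyclic group $\langle g\rangle$ by Fourier analysis. The difficulty lies in the existence of unbounded linear groups in which every element is conjugate to a unitary matrix (see Bass \cite{Bas80} and Remark~\ref{rem:Bass}). There cyclic subgroups give no information. We use the topological Tits alternative of Breuillard--Gelander \cite{BG07} to pass to a free subgroup, and over this subgroup we construct a matrix with invariant $1$ whose twist has invariant at most $\frac23$. The exponent $\frac23$ comes from the diffusive growth of a random product of Euclidean motions.

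\subsection{Distal representations}

We call $V$ \textit{distal} if all eigenvalues of all $\sigma(g)$, $g\in G$, have modulus one. Such a representation has a filtration by subrepresentations with unitarizable quotients (see Lemma~\ref{lem:Distal}), and we write $\ell(V)\leq d$ for the least length of such a filtration.

\begin{thmalph}[see Theorem~\ref{thm:Distal} and Corollary~\ref{cor:Distal}]\label{thm:B}
Let $V$ be distal and $\ell=\ell(V)$. Then for every complex $C$ over $G$ and every $n$,
\[ \tfrac1\ell\,\alpha_n(C)\leq\alpha_n(C\otimes V)\leq\ell\,\alpha_n(C), \]
and $\alpha_n(C\otimes V)=\infty^+$ if and only if $\alpha_n(C)=\infty^+$. Moreover, $C\otimes V$ is of determinant class if and only if $C$ is.
\end{thmalph}

The complex is not assumed to be $L^2$-acyclic, and $G$ is not assumed to have any approximation property. The lower bound is attained for every $\ell$, and a unipotent twist can also increase the invariant (see Remark~\ref{rem:Sharp}).

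\subsection{Eigenvalues off the unit circle}

Outside the distal case there is no bound of this kind. In the next two statements $V$ is viewed as a representation of a product $G\times L$ through the first factor.

\begin{thmalph}[see Theorem~\ref{thm:Wreath}]\label{thm:C}
If $V$ is not distal, there is a complex $C$ over $G\times(\ZZ\wr\ZZ)$, concentrated in degrees $0$ and $1$, with
\[ \alpha_1(C)=\infty^+ \qquad\mbox{and}\qquad \alpha_1(C\otimes V)=0. \]
\end{thmalph}

Group ring elements with vanishing Novikov--Shubin invariant were found by Grabowski \cite{Gra15} and by Kotowski--Vir\'ag \cite{KV17}. The vanishing in Theorem~\ref{thm:C} has the same cause as in \cite{KV17}, namely Dyson's singularity for a disordered chain \cite{Dys53}. What we add is that twisting produces it from an invertible operator.

\begin{coralph}[see Section~\ref{sec:Classification}]\label{cor:D}
The following are equivalent:
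\begin{enumerate}
\item $V$ is distal.
\item For all complexes $C$ over $G$ and all $n$, $\alpha_n(C)=\infty^+$ implies $\alpha_n(C\otimes V)=\infty^+$.
\item For all groups $L$, all complexes $C$ over $G\times L$ and all $n$, $\alpha_n(C)>0$ implies $\alpha_n(C\otimes V)>0$.
\end{enumerate}
\end{coralph}

We do not settle the first and the third of L\"uck's questions in general. The third is answered for distal $V$ by Theorem~\ref{thm:B}, and the special case of the first that this requires is Proposition~\ref{prop:Rank}.

\subsection{Relation to topology}

L\"uck's question concerns complexes with complex coefficients, whereas cellular chain complexes are defined over $\ZZ G$. Theorem~\ref{thm:A} persists for spaces after multiplying the group by $\ZZ$: if $V$ is not unitarizable, then twisting by $V$ changes a Novikov--Shubin invariant of some finite free $(G\times\ZZ)$-CW-complex (see Corollary~\ref{cor:CW}). The factor $\ZZ$ cannot be omitted in general (see Remark~\ref{rem:FactorZ}).

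\subsection{Structure of the paper}

Section~\ref{sec:Preliminaries} collects the facts on spectral density functions and twisted matrices that we need. Theorem~\ref{thm:B} is proved in Section~\ref{sec:Distal}. In Section~\ref{sec:Rotation} we establish a resolvent estimate for operators with circular symmetry. It is applied twice, to free groups of Euclidean motions in Section~\ref{sec:Free} and to the wreath product in Section~\ref{sec:Wreath}, the latter giving Theorem~\ref{thm:C}. Section~\ref{sec:Classification} combines these results to prove Theorem~\ref{thm:A} and Corollary~\ref{cor:D}.

\medskip
\noindent\textbf{Notation.} $V^\vee$ is the contragredient of $V$, $\mathbf 1_I$ is the indicator function of a set $I$, and $\|\cdot\|$ is the operator norm. The values of $\alpha_n$ are ordered by $r<\infty<\infty^+$ for real $r$, and multiplication by a positive number fixes $\infty$ and $\infty^+$.

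\section{Preliminaries}\label{sec:Preliminaries}

We translate the problem into one about matrices over the group algebra. General references are \cite[Chapters~1--3]{Lue02} and, for non-commutative $L^p$-spaces, \cite{FK86}.

\subsection{Spectral density functions}\label{sec:Density}

Let $\calN(G)$ be the group von Neumann algebra and $\tau$ its canonical trace, extended to square matrices by summing over the diagonal. For a matrix $T$ over $\calN(G)$, not necessarily square, put $|T|=(T^*T)^{1/2}$ and
\[ \rk T=\tau\big(\mathbf 1_{(0,\infty)}(|T|)\big), \qquad F_T(\varepsilon)=\tau\big(\mathbf 1_{(0,\varepsilon]}(|T|)\big), \qquad \varepsilon>0. \]
Thus the kernel is not counted in $F_T$. If $F_T(\varepsilon)=0$ for some $\varepsilon>0$ we set $\alpha(T)=\infty^+$, and otherwise
\[ \alpha(T)=\liminf_{\varepsilon\to0}\frac{\log F_T(\varepsilon)}{\log\varepsilon}\in[0,\infty]. \]
The matrix $T$ is of \textit{determinant class} if $\int_0^1F_T(\varepsilon)\,\frac{{\rm d}\varepsilon}{\varepsilon}<\infty$.

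The function $F_T$ is additive under direct sums. If $T$ has entries in $\calN(G_0)$ for a subgroup $G_0\subseteq G$, it may be computed over $G_0$. If $P$ and $Q$ are invertible matrices over $\calN(G)$, then $\rk(PTQ)=\rk T$ and there is a constant $K\geq1$ with
\begin{equation}\label{eq:Dilation}
F_T(\varepsilon/K)\leq F_{PTQ}(\varepsilon)\leq F_T(K\varepsilon), \qquad \varepsilon>0.
\end{equation}
For a complex $C$ over $G$, the invariant $\alpha_n(C)$ is $\alpha$ of the matrix of the differential $C_n\to C_{n-1}$, and $C$ is of determinant class if all its differentials are. By \eqref{eq:Dilation} the choice of bases is irrelevant.

\subsection{Twisted matrices}

Write a matrix $A$ over $\CC G$ as a finite sum $A=\sum_ga_g\otimes g$ with complex matrices $a_g$. Its \textit{twist} is
\[ A_V=\sum_ga_g\otimes\sigma(g)\otimes g. \]
A basis of $V$ turns $A_V$ into a matrix over $\CC G$, and a change of basis affects $F_{A_V}$ only as in \eqref{eq:Dilation}. We have $A_{V\oplus W}=A_V\oplus A_W$ and $(A_V)_W=A_{V\otimes W}$, and a subrepresentation of $V$ puts $A_V$ in block triangular form.

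If $A$ is the matrix of a differential of $C$, then the corresponding differential of $C\otimes V$ has matrix $A_V$ or $A_{V^\vee}$, depending on the conventions for left and right modules. All conditions on $V$ in this paper, as well as the number $\ell(V)$, are unchanged under $V\mapsto V^\vee$. Since every matrix is the differential of a two-term complex, it suffices to compare $A$ with $A_V$.

The following is a form of Fell's absorption principle.

\begin{Lemma}\label{lem:Fell}
If $V$ is unitary and equipped with an orthonormal basis, then $F_{A_V}=d\cdot F_A$ and $\rk A_V=d\cdot\rk A$.
\end{Lemma}

\begin{proof}
The map $g\mapsto\sigma(g)\otimes g$ extends to a $*$-homomorphism $\CC G\to\End(V)\otimes\CC G$ which multiplies traces by $d$. Hence the moments of $A_V^*A_V$ are $d$ times those of $A^*A$.
\end{proof}

We also need the well-known structure of distal representations (see \cite{CG74}).

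\begin{Lemma}\label{lem:Distal}
Every composition factor of a distal representation is unitarizable.
\end{Lemma}

\begin{proof}
We may assume that $V$ is irreducible. By Burnside's theorem, $\End(V)$ has a basis of the form $\sigma(g_1),\ldots,\sigma(g_{d^2})$. We have $|\tr(\sigma(g)\sigma(g_j))|\leq d$ for all $g$ and $j$, and the trace form is non-degenerate. So $\sigma(G)$ is bounded.
\end{proof}

\subsection{Injective matrices}

Let $T$ be a square matrix over $\calN(G)$. Since $\calN(G)$ is finite, $T$ is injective as a Hilbert space operator if and only if it has dense range, and then $T$ has an inverse in the algebra of affiliated operators. For an affiliated operator $x$ and $0<p<\infty$ let $\|x\|_p=\tau(|x|^p)^{1/p}\in[0,\infty]$. We use $\|x^*\|_p=\|x\|_p$, the bound $\|axb\|_p\leq\|a\|\,\|x\|_p\|b\|$, and the inequality \cite[Theorem~4.9]{FK86}
\begin{equation}\label{eq:pTriangle}
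\|x+y\|_p^p\leq\|x\|_p^p+\|y\|_p^p, \qquad 0<p\leq1.
\end{equation}
For injective $T$ we have $\|T^{-1}\|_p^p=\int_0^\infty\varepsilon^{-p}\,{\rm d}F_T(\varepsilon)$, and therefore
\begin{equation}\label{eq:Lp}
\alpha(T)>p \quad\Rightarrow\quad \|T^{-1}\|_p<\infty \quad\Rightarrow\quad \alpha(T)\geq p.
\end{equation}
Further, $\alpha(T)=\infty^+$ if and only if $T^{-1}$ is bounded.

\begin{Lemma}\label{lem:Subquotient}
Let $A$ be a square matrix over $\CC G_0$ for a subgroup $G_0\subseteq G$, and let $V'$ be a subquotient of $V|_{G_0}$. If $A_V$ is injective, then so is $A_{V'}$, and $\alpha(A_V)\leq\alpha(A_{V'})$.
\end{Lemma}

\begin{proof}
Let $T=\left(\begin{smallmatrix}T_1&*\\0&T_2\end{smallmatrix}\right)$ be injective with square diagonal blocks. Then $T_1$ is injective and $T_2$ has dense range, so both have affiliated inverses. These are the diagonal blocks of $T^{-1}$. Hence they are bounded, resp.\ have finite $p$-norm, whenever $T^{-1}$ does, and \eqref{eq:Lp} gives $\alpha(T)\leq\alpha(T_i)$ for $i=1,2$. Apply this once for a subrepresentation and once for a quotient.
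\end{proof}

\section{Twisting by distal representations}\label{sec:Distal}

The triangular form of $A_V$ gives a lower bound for the trace of the spectral projection of $|A_V|$ away from zero. To turn it into an upper bound for $F_{A_V}$ we need to know the rank of $A_V$, so we compute this first.

\subsection{Ranks}

The argument combines two familiar devices: a representation of a group $P$ becomes trivial after tensoring with the functions on $P$, and von Neumann dimensions can be computed along F{\o}lner sets, as in \cite{CG86,Ele03}.

\begin{Proposition}\label{prop:Rank}
Assume that $\sigma(G)$ lies in a closed subgroup $P\subseteq\GL(V)$ which is amenable as a locally compact group. Then $\rk A_V=d\cdot\rk A$ for every matrix $A$ over $\CC G$.
\end{Proposition}

\begin{proof}
Let $S\subseteq G$ be a finite set containing $1$ and the support of $A$. We may assume that $S$ generates $G$. Through $\sigma$, the group $G$ acts on $P$ by left translations and preserves a left Haar measure $\mu$. The crossed product $\calM=L^\infty(P,\mu)\rtimes G$ contains $\calN(G)$ as a von Neumann subalgebra, and $gfg^{-1}=f(\sigma(g)^{-1}\,\cdot\,)$ for $f\in L^\infty(P)$. It has the faithful normal semifinite trace $\Tr\big(\sum_gf_gg\big)=\int f_1\,{\rm d}\mu$, which we extend to matrices. For a compact set $\Phi\subseteq P$ let $e_\Phi$ denote $\mathbf 1_\Phi$ times an identity matrix of the appropriate size. Then
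\begin{equation}\label{eq:CutTrace}
\Tr(e_\Phi xe_\Phi)=\mu(\Phi)\,\tau(x)
\end{equation}
for every positive matrix $x$ over $\calN(G)$. For a matrix $y$ over $\calM$ let $\Rk y$ be the common trace of its left and right support projections.

Fix a compact set $\Phi$ of positive measure and put $\Psi=\sigma(S)\Phi$. We claim that every matrix $B$ over $\CC G$ with support in $S$ satisfies
\begin{equation}\label{eq:Folner}
\mu(\Phi)\rk B\leq\Rk(Be_\Phi)\leq\mu(\Psi)\rk B.
\end{equation}
The left support $q$ of $Be_\Phi$ is dominated by $e_\Psi$ and by the left support $q_B$ of $B$. Hence $q\leq e_\Psi q_Be_\Psi$, and \eqref{eq:CutTrace} gives the second inequality. The right support of $Be_\Phi$ is $e_\Phi-k$, where the projection $k$ is dominated by $e_\Phi$ and by the kernel projection $k_B$ of $B$. Hence $\Tr(e_\Phi-k)\geq\mu(\Phi)\tau(1-k_B)$, which is the first inequality.

Now let $\varphi\colon P\to\End(V)$ be the inclusion, viewed as a matrix of functions on $P$. Both $\varphi$ and its pointwise inverse are bounded on compact sets. From $g\varphi g^{-1}=\sigma(g)^{-1}\varphi$ we get $(\sigma(g)\otimes g)\varphi=\varphi\,(1_V\otimes g)$, and so
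\[ (A_Ve_\Phi)(\varphi e_\Phi)=(\varphi e_\Psi)\big((A\otimes1_V)e_\Phi\big). \]
The operators $\varphi e_\Phi$ and $\varphi e_\Psi$ are invertible on the ranges of $e_\Phi$ and $e_\Psi$. It follows that $\Rk(A_Ve_\Phi)=d\cdot\Rk(Ae_\Phi)$. Applying \eqref{eq:Folner} to $A$ and to $A_V$ we obtain
\[ \mu(\Phi)\rk A_V\leq d\,\mu(\Psi)\rk A, \qquad d\,\mu(\Phi)\rk A\leq\mu(\Psi)\rk A_V. \]
By F{\o}lner's condition for $P$, the ratio $\mu(\Psi)/\mu(\Phi)$ can be made arbitrarily close to $1$.
\end{proof}

\subsection{Comparison of spectral density functions}

\begin{Theorem}\label{thm:Distal}
Let $V$ be distal, $\ell=\ell(V)$, and let $A$ be a matrix over $\CC G$. There is a constant $c>0$ such that for $0<\varepsilon\leq1$
\begin{equation}\label{eq:Comparison}
F_{A_V}\big(c\varepsilon^\ell\big)\leq d\cdot F_A(\varepsilon) \qquad\mbox{and}\qquad F_A\big(c\varepsilon^\ell\big)\leq d\cdot F_{A_V}(\varepsilon).
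\end{equation}
\end{Theorem}

\begin{proof}
For the first inequality we may, by \eqref{eq:Dilation}, choose the basis of $V$ freely. We choose it so that all $\sigma(g)$ are block upper triangular with $\ell$ unitary diagonal blocks. These blocks define unitary representations $V_1,\ldots,V_\ell$. The group of all matrices of this shape is closed, and it has a nilpotent normal subgroup with compact quotient, so it is amenable. By Proposition~\ref{prop:Rank} the matrix $T=A_V$ has rank $d\cdot\rk A$.

The matrix $T$ is block upper triangular with diagonal blocks $T_j=A_{V_j}$. Consider the projections
\[ q=\bigoplus_{j=1}^\ell\mathbf 1_{(\varepsilon,\infty)}(|T_j|), \qquad q'=\bigoplus_{j=1}^\ell\mathbf 1_{(\varepsilon,\infty)}(|T_j^*|). \]
By Lemma~\ref{lem:Fell} we have $\tau(q)=d\,(\rk A-F_A(\varepsilon))$. As an operator from the range of $q$ to the range of $q'$, the compression $q'Tq$ has the form $D+N$. Here $D$ is block diagonal and invertible with $\|D^{-1}\|\leq\varepsilon^{-1}$, and $N$ is strictly block upper triangular with norm bounded independently of $\varepsilon$. Therefore
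\[ (q'Tq)^{-1}=\sum_{k=0}^{\ell-1}\big({-}D^{-1}N\big)^kD^{-1} \]
has norm at most $(2c\varepsilon^\ell)^{-1}$, for a constant $c>0$ independent of $\varepsilon\in(0,1]$. So $\|T\xi\|\geq2c\varepsilon^\ell\|\xi\|$ for $\xi$ in the range of $q$, and this range meets the range of $\mathbf 1_{[0,c\varepsilon^\ell]}(|T|)$ only in zero. Hence
\[ d\,(\rk A-F_A(\varepsilon))=\tau(q)\leq\tau\big(\mathbf 1_{(c\varepsilon^\ell,\infty)}(|T|)\big)=d\cdot\rk A-F_T\big(c\varepsilon^\ell\big), \]
which is the first inequality.

For the second, apply the first to the matrix $A_V$ and the representation $V^\vee$. This gives $F_{A_{V\otimes V^\vee}}(c\varepsilon^\ell)\leq d\cdot F_{A_V}(\varepsilon)$ for some $c>0$. The representation $V\otimes V^\vee=\End(V)$ is the direct sum of the scalars and the endomorphisms of trace zero. So after a change of basis $A$ is a direct summand of $A_{V\otimes V^\vee}$, and the claim follows from \eqref{eq:Dilation} with a smaller $c$.
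\end{proof}

\begin{Corollary}\label{cor:Distal}
In the situation of Theorem~{\rm\ref{thm:Distal}} we have $\frac1\ell\alpha(A)\leq\alpha(A_V)\leq\ell\alpha(A)$. If one of $A$ and $A_V$ has invariant $\infty^+$, or is of determinant class, then the same holds for the other.
\end{Corollary}

\begin{proof}
By \eqref{eq:Comparison}, either both functions vanish near zero or neither does. In the second case take logarithms in \eqref{eq:Comparison} and let $\varepsilon\to0$. For the last assertion integrate \eqref{eq:Comparison} against ${\rm d}\varepsilon/\varepsilon$.
\end{proof}

\begin{Remark}\label{rem:Sharp}
Let the generator $z$ of $G=\ZZ$ act on $V=\CC^\ell$ by a unipotent Jordan block $J$, and let $A=1-z$. For $z$ on the unit circle, the norm of $(1-zJ)^{-1}$ is comparable to $|1-z|^{-\ell}$. Thus $\alpha(A)=1$ and $\alpha(A_V)=\frac1\ell$, so the lower bound is sharp.

The invariant can also go up. Let $G=\ZZ^k$ with generators $z_1,\ldots,z_k$, let $z_1$ act on $\CC^2$ by a unipotent Jordan block and the other generators trivially. Let $x$ be the column with entries $x_j=z_j-1$, write $x=(x_1,x')$, and put $A=xx^\top$. At a point of the torus the only non-zero singular value of $A$ is $|x|^2$, so $\alpha(A)=\frac k2$. With $e_1$ the first unit vector,
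\[ A_V=\begin{pmatrix}x&z_1e_1\\0&x\end{pmatrix}\begin{pmatrix}x^\top&z_1e_1^\top\\0&x^\top\end{pmatrix}. \]
Both factors have Gram determinant $|x'|^2+|x|^4$, which is therefore the product of the two non-zero singular values of $A_V$. The larger one is comparable to $|x|$. The set on which $(|x'|^2+|x|^4)/|x|\leq\varepsilon$ has extent of order $\varepsilon^{1/3}$ in $x_1$ and $\varepsilon^{2/3}$ in $x'$, and measure comparable to $\varepsilon^{(2k-1)/3}$. Hence $\alpha(A_V)=\frac{2k-1}3$, which exceeds $\frac k2$ for $k\geq3$.
\end{Remark}

\section{Operators with circular symmetry}\label{sec:Rotation}

In both examples below the twisted matrix has the form $1-T$, where the powers of $T$ are accessible but the spectral measure of $|1-T|$ is not. This section provides the link between the two. It is an operator version of the Hardy--Littlewood bound $O(n^{1/p-1})$ for the Taylor coefficients of a function in the Hardy space $H^p$ (see \cite[Chapter~6]{Dur70}).

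We say that a square matrix $T$ over a group von Neumann algebra has \textit{circular symmetry} if for every $\omega\in\CC$ with $|\omega|=1$ some trace-preserving $*$-automorphism of the matrix algebra maps $T$ to $\omega T$. This holds if $T$ is a matrix over $\CC G$ and there is a homomorphism $\phi\colon G\to\ZZ$ which equals $1$ on the support of $T$, the automorphism being $g\mapsto\omega^{\phi(g)}g$.

\begin{Lemma}\label{lem:Rotation}
Assume that $T$ has circular symmetry. Then $1-\omega T^n$ is injective for all $n\geq1$ and $|\omega|=1$, and
\[ \big\|(1-\omega T^n)^{-1}\big\|_p\leq n^{\frac1p-1}\big\|(1-T)^{-1}\big\|_p, \qquad 0<p\leq1. \]
\end{Lemma}

\begin{proof}
By symmetry, the kernels of the operators $1-\omega T$ all have the same von Neumann dimension. For distinct $\omega_1,\ldots,\omega_k$, the kernel of $\prod_j(1-\omega_jT)$ is the direct sum of the kernels of the factors. Since $k$ is arbitrary, the common dimension is zero. Now $1-\omega T^n$ is a product of such factors, so it is injective, and in the algebra of affiliated operators we have the partial fraction expansion
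\[ (1-\omega T^n)^{-1}=\frac1n\sum_{\zeta^n=\omega}(1-\zeta T)^{-1}. \]
Each $(1-\zeta T)^{-1}$ has the same $p$-norm as $(1-T)^{-1}$, and \eqref{eq:pTriangle} gives the estimate.
\end{proof}

\section{Example: free groups of Euclidean motions}\label{sec:Free}

We show that twisting changes a Novikov--Shubin invariant in the basic situation where cyclic subgroups need not detect that the representation is unbounded.

\subsection{The representation and the matrix}

Let $W$ be a finite-dimensional complex Hilbert space. By a \textit{motion} of $W$ we mean an affine map with unitary linear part. An action of a group by motions $g\cdot w=\pi(g)w+c(g)$ defines a representation on $\widehat W=W\oplus\CC$,
\[ \widehat\pi(g)=\begin{pmatrix}\pi(g)&c(g)\\0&1\end{pmatrix}, \]
whose isomorphism class does not depend on the choice of origin in $W$.

Let $F$ be a free group with basis $g_1,\ldots,g_m$. Choose a unitary $m\times m$ matrix $U$ whose entries all have modulus $m^{-1/2}$, and put
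\[ u=U\diag(g_1,\ldots,g_m)=\sum_{j=1}^mUE_{jj}\otimes g_j, \]
where $E_{jj}$ are the diagonal matrix units. Then $u$ is unitary, and $\tau(u^n)=0$ for $n\geq1$ since $u^n$ is supported on positive words of length $n$. So the spectral measure of $u$ is uniform on the unit circle, and
\begin{equation}\label{eq:Untwisted}
\alpha(1-u)=1.
\end{equation}
Every twist of $u$ has circular symmetry, by means of the homomorphism $F\to\ZZ$ which maps each $g_j$ to $1$.

\begin{Theorem}\label{thm:Free}
Let $F$ act on $W$ by motions. Assume that each $g_j$ has a fixed point, but that $g_1,\ldots,g_m$ have no common fixed point. Then
\[ \alpha\big((1-u)_{\widehat W}\big)\leq\tfrac23. \]
\end{Theorem}

\begin{Remark}\label{rem:Bass}
Take two elements of $\SU(2)$ which generate a free group of rank two, and let them act on $\CC^2$ as rotations about two different points (cf.\ \cite{Bas80}). A non-trivial element of $\SU(2)$ does not have the eigenvalue $1$, so every non-trivial element of the free group has exactly one fixed point. There is no common fixed point. Thus $\widehat W$ is not unitarizable, although its restriction to every amenable subgroup is, these subgroups being cyclic.
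\end{Remark}

\subsection{Growth of powers}

We keep the assumptions of Theorem~\ref{thm:Free} and first normalize the origin. Let $W_1$ be the orthogonal complement of the $\pi(F)$-invariant vectors. Since $g_j$ has a fixed point, $c(g_j)$ lies in the image of $1-\pi(g_j)$, hence in $W_1$. So the motions preserve $W_1$. By strict convexity of the norm, $\frac1m\sum_j\pi(g_j)^{-1}$ fixes no non-zero vector of $W_1$. Therefore the affine map $w\mapsto\frac1m\sum_jg_j^{-1}\cdot w$ has a fixed point in $W_1$, which we take as the new origin. Then
\begin{equation}\label{eq:Harmonic}
\sum_{j=1}^mc\big(g_j^{-1}\big)=0 \qquad\mbox{and}\qquad \kappa:=\frac1m\sum_{j=1}^m|c(g_j)|^2>0,
\end{equation}
the latter because the origin is not a common fixed point.

Put $T=u_{\widehat W}$. With respect to $\widehat W=W\oplus\CC$ we have
\begin{equation}\label{eq:Powers}
T^n=\begin{pmatrix}u_W^n&S_n\\0&u^n\end{pmatrix},
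\end{equation}
where $u_W$ is the twist of $u$ by the unitary representation $(\pi,W)$. Both diagonal blocks are unitary.

\begin{Lemma}\label{lem:Moments}
We have $\|S_n\|_2^2=m\kappa n$ and $\|S_n\|_4=O(\sqrt n)$.
\end{Lemma}

\begin{proof}
Let $E$ be the projection onto the second block in \eqref{eq:Powers}. Then $\tau(E)=m$, $T^*ET=E$ and $\|ET^k\|=1$ for all $k\geq0$. Using $U^*U=1$ and $\pi(g)^*c(g)=-c(g^{-1})$ we find
\[ T^*T=\sum_{j=1}^mE_{jj}\otimes\widehat\pi(g_j)^*\widehat\pi(g_j)\otimes1=1+\kappa E+R, \]
where
\[ R=\sum_{j=1}^mE_{jj}\otimes R_j\otimes1, \qquad R_j=\begin{pmatrix}0&-c\big(g_j^{-1}\big)\\-c\big(g_j^{-1}\big)^*&|c(g_j)|^2-\kappa\end{pmatrix}. \]
By \eqref{eq:Harmonic} we have $\sum_jR_j=0$. Induction on $n$ gives
\begin{equation}\label{eq:Gram}
(T^n)^*T^n=1+n\kappa E+\sum_{k=0}^{n-1}R^{(k)}, \qquad R^{(k)}=\big(T^k\big)^*RT^k.
\end{equation}

We claim that $R^{(k)}$ is supported on reduced words of length exactly $2k$. This is clear for $k=0$. For $k=1$ we have
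\[ R^{(1)}=\sum_{i,j,l=1}^mE_{jj}U^*E_{ii}UE_{ll}\otimes\widehat\pi(g_j)^*R_i\widehat\pi(g_l)\otimes g_j^{-1}g_l. \]
Since $E_{jj}U^*E_{ii}UE_{jj}=\frac1mE_{jj}$ does not depend on $i$ and $\sum_iR_i=0$, the terms with $j=l$ cancel. For $k\geq1$ the support of $R^{(k)}$ therefore consists of words $v^{-1}g_j^{-1}g_lv'$ with $j\neq l$ and $v$, $v'$ positive words of length $k-1$. These are reduced, which proves the claim.

It follows that the $R^{(k)}$ are pairwise orthogonal with respect to $\tau$. They have trace zero, for $k=0$ because $\sum_jR_j=0$. Taking traces in \eqref{eq:Gram} gives
\[ \|T^n\|_2^2=\tau(1)+m\kappa n, \]
and the diagonal blocks in \eqref{eq:Powers} contribute $\tau(1)$. This is the first assertion.

The upper left block of $R$ vanishes, so $R=ER+(1-E)RE$. Hence
\[ \big\|R^{(k)}\big\|_2\leq2\|R\|\,\big\|ET^k\big\|\,\big\|T^k\big\|_2=O\big(\sqrt{k+1}\big). \]
By orthogonality the sum in \eqref{eq:Gram} has $2$-norm $O(n)$. Thus
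\[ \|S_n\|_4^2\leq\|T^n\|_4^2=\|(T^n)^*T^n\|_2=O(n). \qedhere \]
\end{proof}

\subsection{The twisted invariant}

\begin{proof}[Proof of Theorem~\ref{thm:Free}]
By Lemma~\ref{lem:Rotation} the matrix $1-T$ is injective. Suppose that $\alpha(1-T)>\frac23$. By \eqref{eq:Lp} there is $p\in(\frac23,1)$ with $\|(1-T)^{-1}\|_p<\infty$. The upper right block of $(1-T^n)^{-1}$ is
\[ (1-u_W^n)^{-1}S_n(1-u^n)^{-1}, \]
and $1-u_W^n$ and $1-u^n$ have norm at most $2$. So Lemma~\ref{lem:Rotation} yields
\[ \|S_n\|_p\leq4\big\|(1-T^n)^{-1}\big\|_p=O\big(n^{\frac1p-1}\big)=o\big(\sqrt n\big). \]
Define $\theta\in(0,1)$ by $\frac12=\frac\theta p+\frac{1-\theta}4$. H\"older's inequality for the spectral measure of $|S_n|$ and the second part of Lemma~\ref{lem:Moments} give
\[ \|S_n\|_2\leq\|S_n\|_p^\theta\,\|S_n\|_4^{1-\theta}=o\big(\sqrt n\big). \]
This contradicts $\|S_n\|_2^2=m\kappa n$.
\end{proof}

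\section{Example: the wreath product $\ZZ\wr\ZZ$}\label{sec:Wreath}

We now use an eigenvalue off the unit circle to rescale a strict contraction into a random weighted shift with Lyapunov exponent zero.

Let $b$ and $s$ be the standard generators of $\ZZ\wr\ZZ$, so that the elements $b_j=s^jbs^{-j}$, $j\in\ZZ$, form a basis of a free abelian normal subgroup. Under the Fourier transform on this subgroup, the $b_j$ become independent random variables, uniformly distributed on the unit circle.

Assume that $V$ is not distal. Then some $\sigma(g)$ has an eigenvalue $\lambda$ with $|\lambda|\neq1$, and after replacing $g$ by $g^{-1}$ if necessary, $|\lambda|>1$. Fix $0<\delta<\min(1,|\lambda|-1)$ and put
\[ a=1-\lambda^{-1}(1+\delta b)sg\in\CC[G\times(\ZZ\wr\ZZ)]. \]

\begin{Theorem}\label{thm:Wreath}
The element $a$ is invertible in the group von Neumann algebra, so that $\alpha(a)=\infty^+$, whereas $\alpha(a_V)=0$.
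\end{Theorem}

\begin{proof}
The first assertion holds since $\|1-a\|\leq(1+\delta)/|\lambda|<1$.

For the second we work over the subgroup $\langle g\rangle\times(\ZZ\wr\ZZ)$. Every twist of $1-a$ has circular symmetry, by means of the exponent sum in $s$. In particular $a_V$ is injective by Lemma~\ref{lem:Rotation}. An eigenvector for $\lambda$ spans a subrepresentation of $V$, and the twist of $a$ by this line is $1-T$ with
\[ T=(1+\delta b)t, \qquad t=sg. \]
By Lemma~\ref{lem:Subquotient} it suffices to show that $\alpha(1-T)=0$.

We have
\[ T^n=t^nf_n, \qquad f_n=\prod_{j=1}^n(1+\delta b_{-j}). \]
The random variables $\log|1+\delta b_{-j}|$ are independent, identically distributed, bounded and non-constant, and they have mean zero since $\delta<1$. Let $q_n$ be the projection given by the event
\[ \log|f_n|\geq\sqrt n, \qquad \log|f_{2n}|\leq0. \]
By the central limit theorem, $n^{-1/2}(\log|f_n|,\log|f_{2n}|)$ converges in law to a non-degenerate Gaussian vector. So $\tau(q_n)$ tends to a positive limit. By the definition of $q_n$,
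\begin{equation}\label{eq:Excursion}
\big\|\big(1-T^{2n}\big)q_n\big\|\leq2, \qquad \|T^nq_n\|_p\geq\tau(q_n)^{1/p}e^{\sqrt n}, \qquad p>0.
\end{equation}

Suppose that $\alpha(1-T)>0$. By \eqref{eq:Lp} we have $\|(1-T)^{-1}\|_p<\infty$ for some $p\in(0,1)$. Now
\[ T^nq_n=\tfrac12\big((1-T^n)^{-1}-(1+T^n)^{-1}\big)\big(1-T^{2n}\big)q_n. \]
Lemma~\ref{lem:Rotation}, together with \eqref{eq:pTriangle} and the first inequality in \eqref{eq:Excursion}, shows that $\|T^nq_n\|_p=O(n^{1/p-1})$. This contradicts the second inequality in \eqref{eq:Excursion}.
\end{proof}

\section{Classification of the representations preserving Novikov--Shubin invariants}\label{sec:Classification}

We reduce an arbitrary non-unitarizable representation either to a cyclic group or to the example of Section~\ref{sec:Free}.

\subsection{Free subgroups without fixed points}

We use two results on subgroups $H\subseteq\GL(N,\CC)$, neither of which requires finite generation. By Tits \cite[Theorem~1]{Tit72}, $H$ is virtually solvable or contains a non-abelian free group. By Breuillard--Gelander \cite[Theorem~1.1]{BG07}, $H$ contains an open solvable subgroup or a dense free subgroup, for the topology induced from the usual topology of $\GL(N,\CC)$.

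\begin{Lemma}\label{lem:FreeSubgroup}
Let $G$ act on $W$ by motions. Assume that every element of $G$ has a fixed point, but that $G$ has no common fixed point. Then for all sufficiently large $m$ there are $g_1,\ldots,g_m\in G$ which form a basis of a free subgroup and have no common fixed point.
\end{Lemma}

\begin{proof}
Lifts of a basis of a free group again form a basis of a free group. So we may replace $G$ by its image $H$ in the group of motions, which is a closed amenable subgroup of $\GL(\widehat W)$.

We first observe that a subgroup $H'\subseteq H$ has a common fixed point as soon as its commutator subgroup has one. Indeed, let $Z$ be a non-empty $H'$-invariant affine subspace of minimal dimension among those fixed pointwise by $[H',H']$. Any $h\in H'$ commutes with the orthogonal projection onto $Z$, so it has a fixed point in $Z$. Its fixed points in $Z$ form an $H'$-invariant affine subspace, because $H'$ acts on $Z$ through an abelian group. By minimality $h$ fixes $Z$ pointwise.

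By induction on the derived length, every solvable subgroup of $H$ has a common fixed point. A virtually solvable subgroup then has a finite orbit and fixes its barycenter. So $H$ is not virtually solvable, and by Tits' theorem it is not amenable as a discrete group.

Suppose that $H$ has an open solvable subgroup. Its closure is an open solvable subgroup of the Lie group $\overline H$, so the identity component $\overline H^{\,\circ}$ is solvable. As a closed subgroup of an amenable group, $\overline H$ is amenable, and hence so is the discrete group $\overline H/\overline H^{\,\circ}$. Then $H$ is an extension of a subgroup of $\overline H/\overline H^{\,\circ}$ by the solvable group $H\cap\overline H^{\,\circ}$, so it is amenable as a discrete group. This is a contradiction.

By the theorem of Breuillard--Gelander, $H$ therefore has a dense free subgroup $F$. By density $F$ has no common fixed point, and by the first observation neither has $[F,F]$. In particular $F$ is non-abelian, so $[F,F]$ is free of infinite rank. The fixed point sets of the elements of a basis of $[F,F]$ are affine subspaces with empty intersection. Since $\dim W<\infty$, finitely many of them already have empty intersection, and we can add further basis elements at will.
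\end{proof}

\subsection{The classification}

\begin{Theorem}\label{thm:Classification}
Let $V$ be a finite-dimensional representation of a group $G$.
\begin{enumerate}
\item If $V$ is unitarizable, then $\alpha(A_V)=\alpha(A)$ for every matrix $A$ over $\CC G$.
\item If $V$ is distal but not unitarizable, there is a square matrix $A$ over $\ZZ G$ with $\alpha(A)=1$ and $\alpha(A_V)\leq\frac23$.
\item If $V$ is not distal, there is an element $A\in\CC G$ with $\alpha(A)=\infty^+$ and $\alpha(A_V)\leq1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) This follows from Lemma~\ref{lem:Fell} and \eqref{eq:Dilation}.

(3) Let $\lambda$ be an eigenvalue of $\sigma(g)$ with $|\lambda|\neq1$. Then $g$ has infinite order and $A=1-\lambda^{-1}g$ is invertible in $\calN(G)$. By Lemma~\ref{lem:Rotation}, applied over $\langle g\rangle$, the matrix $A_V$ is injective. The twist of $A$ by an eigenline for $\lambda$ is $1-g$, which has invariant $1$. Now use Lemma~\ref{lem:Subquotient}.

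(2) Assume first that some $\sigma(g)$ is not diagonalizable. Then $g$ has infinite order, and $V|_{\langle g\rangle}$ has a two-dimensional subrepresentation $V'$ on which $g$ acts by $\lambda J$, with $|\lambda|=1$ and $J$ a unipotent Jordan block. Put $A=1-g$. As in Remark~\ref{rem:Sharp} we have $\alpha(A)=1$ and $\alpha(A_{V'})=\frac12$. Lemmas~\ref{lem:Rotation} and~\ref{lem:Subquotient} give $\alpha(A_V)\leq\frac12$.

Assume now that all $\sigma(g)$ are diagonalizable, so that each of them generates a bounded group. By Lemma~\ref{lem:Distal} every semisimple subquotient of $V$ is unitarizable. In particular $V$ is not semisimple. Let $V_1$ be the socle of $V$ and let $Q=V_2/V_1$ be the socle of $V/V_1$. Then
\[ 0\to V_1\to V_2\to Q\to0 \]
does not split, and we may equip $V_1$ and $Q$ with invariant inner products. The linear sections of $V_2\to Q$ form an affine space over the unitary representation $W=\Hom(Q,V_1)$. The group $G$ acts on it by motions, and there is no common fixed point since the extension does not split. Each single $g$ has bounded orbits, and hence a fixed point. The corresponding representation $\widehat W$ is the linear span of the sections in $\Hom(Q,V_2)$, so it is a subrepresentation of $V\otimes Q^\vee$.

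Choose $g_1,\ldots,g_m$ as in Lemma~\ref{lem:FreeSubgroup}, with $m=4^k$ for some $k$. Let $U$ be $2^{-k}$ times the $2k$-th tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, and form $u$ as in Section~\ref{sec:Free}. Then $A=2^k(1-u)$ has entries in $\ZZ G$, and $\alpha(A)=1$ by \eqref{eq:Untwisted}. All twists of $A$ are injective by Lemma~\ref{lem:Rotation}. Lemma~\ref{lem:Fell} for the matrix $A_V$ and the unitary representation $Q^\vee$, Lemma~\ref{lem:Subquotient} and Theorem~\ref{thm:Free} now give
\[ \alpha(A_V)=\alpha(A_{V\otimes Q^\vee})\leq\alpha(A_{\widehat W})\leq\tfrac23. \qedhere \]
\end{proof}

This proves Theorem~\ref{thm:A}. In Corollary~\ref{cor:D}, condition (1) implies (2) and (3) by Corollary~\ref{cor:Distal}, since a distal representation of $G$ is also distal for $G\times L$. Conversely, (2) implies (1) by Theorem~\ref{thm:Classification}(3), and (3) implies (1) by Theorem~\ref{thm:Wreath}.

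\subsection{Cellular chain complexes}

\begin{Corollary}\label{cor:CW}
If $V$ is not unitarizable, there is a finite free $(G\times\ZZ)$-CW-complex whose cellular chain complex $C$, with complex coefficients, satisfies $\alpha_4(C\otimes V)\neq\alpha_4(C)$.
\end{Corollary}

\begin{proof}
We first find a square matrix $A$ over $\ZZ[G\times\ZZ]$ with $\alpha(A_V)\neq\alpha(A)$. For distal $V$ this is Theorem~\ref{thm:Classification}(2). Otherwise let $\lambda$ be an eigenvalue of some $\sigma(g)$ with $|\lambda|>1$, let $z$ generate the factor $\ZZ$, and choose positive integers $j$, $k$ with $2j<k<2j|\lambda|$. Then $A=k-j(1+z)g$ is invertible in the von Neumann algebra. Over $\langle g,z\rangle\simeq\ZZ^2$, its twist by an eigenline for $\lambda$ is the non-zero polynomial $k-j\lambda(1+z)g$. This polynomial has a zero on the torus, so it defines an injective operator with unbounded inverse. Lemmas~\ref{lem:Rotation} and~\ref{lem:Subquotient} give $\alpha(A_V)\neq\infty^+$.

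Let $\Gamma$ be a finitely generated subgroup containing the support of $A$. To a Cayley graph of $\Gamma$ attach finitely many free orbits of $3$-spheres at the vertices. The resulting space is connected, and every integral combination of these spheres is represented by a map from $S^3$. So we can attach free orbits of $4$-cells such that the fourth differential has matrix $A$. Finally, induce this complex from $\Gamma$ to $G\times\ZZ$.
\end{proof}

\begin{Remark}\label{rem:FactorZ}
Let the generator $z$ of $G=\ZZ$ act on $V=\CC^2$ by $\diag(1,\lambda)$, with $\lambda>1$ transcendental. A matrix $A$ over $\ZZ G$ can be diagonalized by invertible row and column operations over $\QQ[z^{\pm1}]$, and no non-zero rational polynomial has a root of modulus $\lambda$. Hence the twist of $A$ by the character $z\mapsto\lambda$ has a spectral gap, and $\alpha(A_V)=\alpha(A)$. So finite free $G$-CW-complexes do not detect that $V$ is not unitarizable.
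\end{Remark}

\end{document}
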